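\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GS}{\mathrm{GS}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\vol}{Vol}

\title[The Gamma Conjecture for Tropical Curves: a Short Proof]
{A Short Proof of the Local Gamma Conjecture for Tropical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Wang}, Wang lifted the tropicalization of a complete intersection curve in a toric Fano manifold to a piecewise Lagrangian in the Hori--Vafa mirror of the canonical bundle, and identified its period with the central charge of a sheaf on the curve. We give a short and elementary proof of this theorem, in all dimensions and for every ample direction of degeneration. The lift is written down for the K\"ahler form in which the monomials of the superpotential are flat coordinates, and the mirror map enters its period through Jensen's formula. The corresponding statement for the Gross--Siebert model follows by rescaling the coordinates.
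\end{abstract}

\maketitle

\section{Introduction}

In its mirror symmetric form, the Gamma conjecture predicts that the central charge of a coherent sheaf, which is built from the Gamma class, is a period of the mirror cycle \cite{Iri09,AGIS}. For noncompact toric Calabi--Yau varieties the prediction is due to Hosono.

\begin{conjecture}[\cite{Hos}]
Let $Y^t$ be the Hori--Vafa mirror of a toric Calabi--Yau variety $X$. If a compactly supported sheaf $E$ on $X$ is mirror to a Lagrangian $L$ in $Y^t$, then their central charges agree: $Z_t(E)=C_t(L)$.
\end{conjecture}

Let $X_\Sigma$ be a smooth projective toric Fano $n$-fold, with ray generators $v_1,\dots,v_p$ and toric divisors $D_1,\dots,D_p$, and let $X=K_{X_\Sigma}$. Wang \cite{Wang} obtains the predicted equality for sheaves on curves by expressing both sides through one tropical curve. The purpose of this paper is to prove the results of \cite{Wang} more simply. The terms in the statements are recalled in Sections \ref{sec2} and \ref{sec31}.

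\begin{theorem}[{\cite[Theorem 1.2]{Wang}}]\label{thmA}
Let $C\subset X_\Sigma$ be the complete intersection of a nice family of divisors $Q_1,\dots,Q_{n-1}$, with tropicalization $\beta$. Let $E_C=i_*\mathcal O_C(\sum_k\tilde Q_k)$, where $\tilde Q_k$ is the pullback of $Q_k$ to $X$. Then
\begin{equation}\label{eqA}
Z_t(E_C)=-(2\pi\ii)^n\sum_{s=1}^{p-n}E_{n+s}\log\check t_s+\frac12(2\pi\ii)^{n+1}\Big(\sum_{j=1}^pE_j+V\Big).
\end{equation}
Here $\check t_s=\check t_s(t)$ is the mirror map, $E_j$ is the total weight of the legs of $\beta$ with direction $v_j$, and $V$ is the total normalized volume of the cells dual to the vertices of $\beta$.
\end{theorem}

This is a Riemann--Roch computation. The main theorem realizes the same number as a period.

\begin{theorem}[{\cite[Theorem 1.3]{Wang}}]\label{thmB}
Let $\sum_s\lambda_{n+s}D_{n+s}$ be ample and let $t_s=t^{\lambda_{n+s}}$. For all sufficiently small $t>0$, the curve $\beta$ lifts to a piecewise Lagrangian closed submanifold $L^t_\beta$ of $Y^t$, for the standard symplectic form $\omega_0$, with
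\[
C_t(L^t_\beta)=Z_t(E_C).
\]
\end{theorem}

As in \cite{Wang}, the pieces of $L^t_\beta$ are parametrized, and the piece over an edge of weight $w$ covers its image $w$ times. When $\beta$ is a smooth tropical curve, $L^t_\beta$ is embedded.

Write $Y^t=\{uv=W\}$, where $W=1+y_1+\dots+y_p$ and the $y_j$ are monomials. We work with the K\"ahler form $\omega_1$ induced by $(u,v,y_1,\dots,y_p)\in\C^{p+2}$. Its moment map on the torus is $\sum|y_j|^2v_j$, so on a leg with direction $v_j$ only the monomial $y_j$ matters. If the small monomials are cut off, the obvious lift of $\beta$ is Lagrangian. One flow restores the small monomials, and a second one turns $\omega_1$ into $\omega_0$.

The period of the obvious lift is a telescoping sum. The second flow does not change periods. By Stokes' theorem, the first flow adds at each end the mean value of $\log(-y_j)$ on a torus in $\{W=0\}$. By Jensen's formula this is the constant term of $\log W$, which is the series in the mirror map. This argument replaces the longest part of \cite{Wang}, where each end is completed by a chain made of seven pieces, and the resulting cycle is deformed to a singular fiber.

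\begin{remark}
The ingredients have the following origins.
\begin{itemize}
\item The pieces over the edges and vertices, the half turn on each leg, the computation of $Z_t(E_C)$, Lemma \ref{lemP} and the rescaling in Section \ref{sec4} follow \cite{Wang}. They are proved again here. Lagrangian lifts of tropical curves go back to \cite{Mat,Mik19}.
\item The two torus averages in the proof of Lemma \ref{lemJ} are complex Ronkin functions, whose role in periods was found by Ruddat and Siebert \cite{RS}. They also occur in \cite{Wang}.
\item Cutting off small monomials is the tropical localization of \cite{Mik04,Abo}, used for conic bundles in \cite{CPU}. Toric K\"ahler forms are adapted to a fan in \cite{Zhou,Hanlon}. Lemma \ref{lemM} is an easy one-sided version of the uniqueness of the symplectic structure of a Stein manifold \cite{EG}.
\end{itemize}
\end{remark}

\begin{remark}
Later work treats other sheaves or other varieties, by heavier methods. None of it is used here.
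\begin{itemize}
\item Iritani \cite{Iri23} treats the zero section of a canonical bundle by a Laplace transform of the Gamma conjecture for the Fano base. Han \cite{Han} matches the integral structures for toric Calabi--Yau stacks, using asymptotics of periods and a duality of GKZ systems. Fang, Liu, Yu and Zong \cite{FLYZ} prove Hosono's conjecture for toric Calabi--Yau $3$-orbifolds. These are statements about homology classes of cycles.
\item Yamamoto \cite{Yam} lifts tropical cycles in hypersurfaces to topological cycles and finds the asymptotics of their periods. Fang, Sun and Zhou \cite{FSZ} construct Lagrangian characteristic cycles in a Weinstein thickening of a skeleton of the conic bundle.
\end{itemize}
\end{remark}

The results for the Gross--Siebert model $Y^{\check t}_\GS$ of \cite{GS} come from the same construction.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{Wang}}]\label{thmC}
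Let $\check t_s=t^{\lambda_{n+s}}$, with $\lambda$ as above and $t>0$ small. Then $\beta$ lifts to a piecewise Lagrangian closed submanifold $L^{\check t}_\beta$ of $Y^{\check t}_\GS$ whose period is the right side of \eqref{eqA}. For parameters related by the mirror map, there is a biholomorphism $Y^{\check t}_\GS\to Y^t$ which identifies the holomorphic volume forms and the homology classes of the two lifts.
\end{theorem}

Section \ref{sec2} fixes the notation and computes the mirror map. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec3}, and Theorem \ref{thmC} in Section \ref{sec4}. The two flows are constructed in the appendix.

\section{The Local Mirror and the Central Charges}\label{sec2}

Choose coordinates in which $v_1,\dots,v_n$ is the standard basis of $\Z^n$ and spans a cone of $\Sigma$. Let $\psi_k:\R^n\to\R_{\ge0}$ be linear on each cone of $\Sigma$, with $\psi_k(v_j)=\delta_{jk}$. We use the following facts on an ample divisor $D=\sum b_jD_j$ and its polytope $G_D=\{m:\langle v_j,m\rangle\ge-b_j\text{ for all }j\}$; see \cite[\S\S6.1, 6.2, 13.4]{CLS}.

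\begin{itemize}
\item[(T1)] The function $\sum b_k\psi_k$ is strictly convex with respect to $\Sigma$. In particular, if the $v_j$ with $j\in J$ do not lie in one cone, then $\sum_kb_k\psi_k(\sum_{j\in J}v_j)<\sum_{j\in J}b_j$.
\item[(T2)] The normal fan of $G_D$ is $\Sigma$. We have $D^n=n!\vol(G_D)$, and $D_j\cdot D^{n-1}$ is $(n-1)!$ times the lattice volume of the facet normal to $v_j$.
\end{itemize}

Since $\sum D_j$ is ample, each $v_j$ is a vertex of the convex hull of $0,v_1,\dots,v_p$, and
\[
l^{(s)}_0:=\sum_{i=1}^nv_{n+s,i}-1<0\qquad(1\le s\le p-n).
\]
Complete $l^{(s)}_0$ to a vector $l^{(s)}\in\Z^{p+1}$ by $l^{(s)}_i=-v_{n+s,i}$ for $1\le i\le n$ and $l^{(s)}_{n+r}=\delta_{rs}$.

Put $a_1=\dots=a_n=1$, $a_{n+s}=t_s$ and $y_j=a_jz^{v_j}$ for $z\in(\C^*)^n$. The Hori--Vafa mirror is
\[
Y^t=\{(u,v,z)\in\C^2\times(\C^*)^n: uv=W(z)\},\qquad W=1+y_1+\dots+y_p .
\]
Write $\log z=x+\ii\theta$. The volume form and the standard symplectic form are
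\begin{gather*}
\Omega=d\log u\wedge\eta,\qquad \eta=d\log z_1\wedge\dots\wedge d\log z_n,\\
\omega_0=\ii\partial\bar\partial\phi_0,\qquad\phi_0=|u|^2+|v|^2+2|x|^2 .
\end{gather*}
Being a Poincar\'e residue, $\Omega$ is holomorphic on all of $Y^t$ when $Y^t$ is smooth. The form $\omega_0$ is that of \cite{Wang}, multiplied by $\ii$ to make it real.

\begin{definition}
A \emph{piecewise Lagrangian closed submanifold} is a continuous map $L\to Y^t$ from a closed oriented topological $(n+1)$-manifold, glued from finitely many compact manifolds with corners, which is a smooth Lagrangian immersion on each of them. Its central charge is $C_t(L)=\int_L\Omega$.
\end{definition}

On the other side, consider the series
\[
w(t,\rho)=\sum_{m\in\Z_{\ge0}^{p-n}}\frac{\prod_st_s^{m_s+\rho_s}}{\prod_{j=0}^p\Gamma\big(1+\sum_sl^{(s)}_j(m_s+\rho_s)\big)} .
\]
The mirror map is given by $\log\check t_s=\partial_{\rho_s}w(t,0)$. Let $\tilde D_0\subset X$ be the zero section and let $\tilde D_j$ be the pullback of $D_j$, so that $\sum_{j=0}^p[\tilde D_j]=0$.

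\begin{definition}
The central charge of a compactly supported sheaf $E$ on $X$ is
\[
Z_t(E)=(2\pi\ii)^{n+1}\int_Xw(t,\rho)\big|_{\rho_s=-[\tilde D_{n+s}]/2\pi\ii}\,\ch(E)\todd_X .
\]
\end{definition}

The constant term in $z$ of $\log W=\sum_{k\ge1}(-1)^{k-1}(y_1+\dots+y_p)^k/k$ is
\[
P=\sum_{\substack{\ell\in\Z^p_{\ge0}\setminus0\\ \sum\ell_jv_j=0}}(-1)^{|\ell|-1}(|\ell|-1)!\prod_{j=1}^p\frac{a_j^{\ell_j}}{\ell_j!},\qquad|\ell|=\ell_1+\dots+\ell_p .
\]
If $\sum|y_j|<1$ on a torus $\{x=\mathrm{const}\}$, the expansion converges absolutely there, and $P$ is the mean of $\log W$ on that torus. The torus $|z_i|=1/2n$ shows that $P$ is analytic for small $t_s$. It vanishes at the origin.

\begin{lemma}\label{lemP}
We have $w(t,0)=1$ and $\log\check t_s=\log t_s+l^{(s)}_0P$.
\end{lemma}

\begin{proof}
Since $\sum_jl^{(s)}_j=0$, the term $m=0$ is $1+\sum\rho_s\log t_s+O(\rho^2)$. For $m\neq0$ put $\ell_j=\sum_sm_sl^{(s)}_j$. Then $\sum_{j\ge1}\ell_jv_j=0$ and $\ell_0=-|\ell|<0$, so the factor $1/\Gamma$ with $j=0$ vanishes at $\rho=0$. The term is therefore $O(\rho^2)$ unless $\ell_1,\dots,\ell_p\ge0$, and the remaining terms are indexed by the same $\ell$ as $P$. The formula $(1/\Gamma)'(1-k)=(-1)^{k-1}(k-1)!$ finishes the proof.
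\end{proof}

\section{Both Central Charges through the Tropical Curve}\label{sec3}

\subsection{Tropical Complete Intersections}\label{sec31}

Let $Q_k$ be an ample divisor, cut out by a Laurent polynomial $\sum_mc_{k,m}z^m$ whose Newton polytope is the polytope $G_k$ of $Q_k$. Put
\[
f_k(\xi)=\max_m\big(\log|c_{k,m}|-\langle\xi,m\rangle\big).
\]
The sign reflects the picture of \cite{Wang} in the origin, so that the legs will point along $+v_j$. The convex function $f_1+\dots+f_{n-1}$ divides $\R^n$ into cells. Its subdifferentials on these cells form the dual subdivision of $-(G_1+\dots+G_{n-1})$; see \cite[Proposition 2.1]{Mik04} and \cite[\S4.6]{MS}. Each dual cell is the Minkowski sum of the subdifferentials of the $f_k$, which are lattice polytopes. We call the list $(d_1,\dots,d_{n-1})$ of their dimensions the \emph{type} of the cell.

The family $\{Q_k\}$ is \emph{nice} if the corner loci of the $f_k$ meet transversely, that is, if all these sums are direct. The tropical curve $\beta$ is the intersection of the corner loci, so it consists of the cells with all $d_k\ge1$. Duality gives the following description.

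\begin{itemize}
\item An edge $e$ is dual to an $(n-1)$-dimensional parallelepiped $\sigma_e$ orthogonal to $e$. The weight $w_e$ is the lattice volume of $\sigma_e$. Given an orientation of $e$, with primitive vector $\xi_e$, we orient $\sigma_e$ by edge vectors $b_1,\dots,b_{n-1}$ such that
\begin{equation}\label{eqdet}
\det(\zeta,b_1,\dots,b_{n-1})=w_e\langle\xi_e,\zeta\rangle\quad\text{for all }\zeta .
\end{equation}
\item An unbounded edge, or \emph{leg}, has direction $v_j$ for some $j$. These legs are the edges whose dual cells lie in the facet with outer normal $v_j$. We orient legs outwards.
\item A vertex $q$ is dual to a direct sum $\sigma_q$ of a polygon and $n-2$ segments. The sides of the polygon give the facets $\sigma_e$ for $e\ni q$, and $e$ leaves $q$ along the outer normal of $\sigma_e$. The other facets come in pairs of lattice translates.
\end{itemize}

The outer normals of a polytope, weighted by the volumes of the facets, sum to zero. Hence $\sum_{e\ni q}w_e\xi_e=0$ when the edges are oriented away from $q$.

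We put $V=2\sum_q\vol(\sigma_q)$. Thus the product of a standard triangle and a unit cube has normalized volume $1$, as in the example of $\mathbb P^3$ in \cite{Wang}. We call $\beta$ \emph{smooth} if every $\sigma_q$ is lattice equivalent to this prism. For $n=1$, the curve $\beta=\R$ is treated as two legs joined at $0$, each $\sigma_e$ is a signed point, and there is no $\sigma_q$.

\subsection{The Central Charge of the Sheaf}

\begin{proof}[Proof of Theorem \ref{thmA}]
The Koszul resolution gives
\[
\ch(E_C)=(1-e^{-[\tilde D_0]})\prod_k(e^{[\tilde Q_k]}-1)=[C]\Big(1+\frac12\sum_{j=1}^p[\tilde D_j]+\frac12\sum_k[\tilde Q_k]\Big).
\]
Since $c_1(X)=0$ and $w(t,0)=1$, we get \eqref{eqA} with $D_j\cdot C$ in place of $E_j$ and $\sum_kQ_k\cdot C$ in place of $V$.

Now replace $f_k$ by $r_kf_k$, with positive integers $r_k$. This multiplies the volume of a cell of type $(d_k)$ by $\prod r_k^{d_k}$. Apply (T2) to $D=\sum r_kQ_k$. The coefficient of $r_1\cdots r_{n-1}$ in the volume of the $j$-th facet gives $E_j=D_j\cdot C$. The coefficient of $r_k\cdot r_1\cdots r_{n-1}$ in the total volume shows that the cells $\sigma_q$ with $d_k=2$ have total volume $\frac12Q_k\cdot C$. Hence $V=\sum_kQ_k\cdot C$.
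\end{proof}

The linear equivalences among the $D_j$ give $\sum E_jv_j=0$. Adding the coordinates of this vector gives $\sum_sE_{n+s}l^{(s)}_0=-\sum_jE_j$. So Lemma \ref{lemP} turns \eqref{eqA} into
\begin{equation}\label{eqZ}
Z_t(E_C)=(2\pi\ii)^n\sum_{j=1}^pE_j\,(\pi\ii-\log a_j+P)+(2\pi\ii)^{n+1}\sum_q\vol(\sigma_q).
\end{equation}

\begin{example}
For a line in $\mathbb P^2$ we have $E_1=E_2=E_3=V=1$ and $P=2t_1-15t_1^2+\cdots$. Thus $Z_t(E_C)=(2\pi\ii)^2(3P-\log t_1)+2(2\pi\ii)^3$.
\end{example}

\subsection{The Lagrangian and its Central Charge}\label{sec33}

Put $\lambda_1=\dots=\lambda_n=0$. With Section \ref{sec4} in view, we only assume that $a_j/t^{\lambda_j}\in[\frac12,2]$.

\subsubsection{Construction of the lift}

The $v_j$ contain a basis of $\Z^n$ and span $\R^n$ positively. So $(u,v,y_1,\dots,y_p)$ embeds $\C^2\times(\C^*)^n$ as a closed submanifold of $\C^{p+2}$. The induced K\"ahler form is
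\begin{equation}\label{eqomega}
\begin{aligned}
\omega_1&=\ii\partial\bar\partial\Big(|u|^2+|v|^2+\sum_j|y_j|^2\Big)\\
&=d|u|^2\wedge d\arg u+d|v|^2\wedge d\arg v+\sum_id\mu_i\wedge d\theta_i,
\end{aligned}
\end{equation}
where $\mu=\sum_j|y_j|^2v_j$. As a function of $x$, the map $\mu$ is the gradient of $\frac12\sum|y_j|^2$, which has positive definite Hessian and superlinear growth. So $\mu$ is a diffeomorphism of $\R^n$. We write $x(\xi)$ for its inverse.

\begin{lemma}\label{lemC}
Let $R=\max(1,|y_1|,\dots,|y_p|)$. There is $\delta=\delta(t)$, tending to $0$ with $t$, such that at every point of $(\C^*)^n$ the $v_j$ with $|y_j|>\delta R$ lie in one cone of $\Sigma$. Moreover, for small $t$,
\begin{equation}\label{eqpsi}
|y_k|^2=\psi_k(\mu)+O(\delta^2)\quad\text{for all $k$, wherever }\max_j\psi_j(\mu)\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the $v_j$ with $j\in J$ do not lie in one cone. Put $c_k=\psi_k(\sum_Jv_j)$, so that $\sum_Jv_j=\sum c_kv_k$. By (T1) for $\sum\lambda_jD_j$ and for $\sum D_j$, we have $d:=\sum_J\lambda_j-\sum c_k\lambda_k>0$ and $\sum c_k<|J|$. Therefore
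\[
\prod_{j\in J}|y_j|=O(t^d)\prod_k|y_k|^{c_k}=O(t^d)R^{|J|},
\]
and some $j\in J$ has $|y_j|=O(t^{d/|J|})R$. There are finitely many $J$, so the first claim follows.

Since $\psi_k$ is Lipschitz, the first claim gives $\psi_k(\mu)=|y_k|^2+O(\delta^2R^2)$. Applied to the largest $|y_k|$, this shows that $R\le2$ wherever $\max_j\psi_j(\mu)\le3$.
\end{proof}

Fix $0<\varepsilon\le1/(16p)$. One more upper bound on $\varepsilon$, depending only on $\Sigma$, is imposed in \eqref{eqeps}. Since $\int_0^\varepsilon dr/r$ diverges, there is a smooth function $\chi:[0,\infty)\to[0,1]$ with $|r\chi'(r)|\le\varepsilon$, which is $1$ on $[\varepsilon,\infty)$ and $0$ on some interval $[0,\varepsilon']$ with $\varepsilon'>0$. For $\tau\in[0,1]$ put
\[
W_\tau=1+\sum_j\big(\tau+(1-\tau)\chi(|y_j|)\big)y_j,\qquad Y_\tau=\{uv=W_\tau\}.
\]
Then $Y_1=Y^t$. The circle acts on each $Y_\tau$ by $(e^{\ii\vartheta}u,e^{-\ii\vartheta}v,z)$. The next two lemmas are proved in Appendix \ref{app}.

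\begin{lemma}\label{lemT}
For small $t$, every $Y_\tau$ is smooth, and there is a smooth family of $S^1$-equivariant diffeomorphisms $\Phi_\tau:Y_0\to Y_\tau$ with $\Phi_0=\mathrm{id}$. They preserve $\omega_1$ and change each $y_j$ by at most $4p\varepsilon$.
\end{lemma}

\begin{lemma}\label{lemM}
Let $t$ be small, and let $\phi$ be a smooth strictly plurisubharmonic function on $Y^t$ with $\phi\ge c\phi_0-c'$ for some $c,c'>0$. For every compact set $K\subset Y^t$, there is a smooth family of embeddings $\Psi_\tau:Y^t\to Y^t$ with $\Psi_0=\mathrm{id}$ and $\Psi_1^*(\ii\partial\bar\partial\phi)=\omega_1$ near $K$.
\end{lemma}

So it is enough to lift $\beta$ to $(Y_0,\omega_1)$. We place $\beta$ in the target of $\mu$ and shrink it by a factor $\kappa$, keeping the dual cells. On the vertices and bounded edges we then have $\psi_k=O(\kappa)$. On a leg $q+rv_j$, $r\ge0$, we have $\psi_k=r\delta_{jk}+O(\kappa)$. By \eqref{eqpsi}, for $\kappa$ and $t$ small:
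\begin{itemize}
\item over the vertices and bounded edges, $|y_k|<\varepsilon'$ for all $k$;
\item over the part $r\le2$ of a leg with direction $v_j$, $|y_k|<\varepsilon'$ for $k\ne j$, and $|y_j|$ passes through the value $1$.
\end{itemize}
Along the leg, $\frac{d}{dr}\log|y_j|=\langle v_j,(d\mu)^{-1}v_j\rangle>0$. We cut the leg at the point where $|y_j|=1$, and call this point its \emph{end}. In the coordinate $x/\log t$, the end lies on the $j$-th facet of the polytope $\{|y_k|\le1\text{ for all }k\}$, which is called $G_{\mathrm{trop}}$ in \cite{Wang}.

For each edge define a path $\gamma_e:e\to\C^n$. On a bounded edge put $\gamma_e(\xi)=x(\xi)$. On a leg with direction $v_j$ put $\gamma_e(\xi)=x(\xi)+\ii\alpha(\xi)m_j$. Here $m_j\in\Z^n$ satisfies $\langle v_j,m_j\rangle=1$, and $\alpha$ is a smooth function equal to $0$ near the vertex and to $\pi$ near the end. The pieces are
\begin{equation}\label{eqpieces}
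\begin{aligned}
e\times\sigma_e\ni(\xi,m)&\longmapsto\exp\big(\gamma_e(\xi)+2\pi\ii m\big),\\
\sigma_q\ni m&\longmapsto\exp\big(x(q)+2\pi\ii m\big).
\end{aligned}
\end{equation}

Identify the opposite facets of each $\sigma_e$ and the paired facets of each $\sigma_q$, and glue $\{q\}\times\sigma_e$ to the facet $\sigma_e$ of $\sigma_q$. Call the result $\Lambda$. Near $q$ it is the product of $T^{n-2}$ with a polygon which has a cylinder attached along each side. The second factor is a surface: the corners become one point, around which the corners and the cylinders alternate in a single cycle. If $e$ is oriented away from $q$, then $\sigma_e$ occurs in $\partial\sigma_q$ with sign $+$ and in $\partial(e\times\sigma_e)$ with sign $-$. So $\Lambda$ is a compact oriented $n$-manifold, with one boundary torus for each leg. The maps \eqref{eqpieces} define $Z_0:\Lambda\to(\C^*)^n$.

Over the vertices and bounded edges, $W_0=1$. Over a leg, $\langle v_j,m\rangle$ is a constant integer on $\sigma_e$, so
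\[
W_0=1+\chi(|y_j|)\,|y_j|\,e^{\ii\alpha}
\]
depends on $\xi$ alone. Its real part is positive except at the end, where $y_j=-1$ and $W_0=0$. Let $L$ be the closed oriented manifold obtained from $S^1\times\Lambda$ by collapsing the circles over $\partial\Lambda$. Using the principal square root, define
\[
g=\big(e^{\ii\vartheta}\sqrt{W_0},\ e^{-\ii\vartheta}\sqrt{W_0},\ Z_0\big):L\to Y_0 .
\]

\begin{proposition}\label{propL}
On each piece, $g$ is a smooth immersion with $g^*\omega_1=0$. If $\beta$ is smooth, then $g$ is injective.
\end{proposition}

\begin{proof}
Away from the ends, $g$ is an immersion by \eqref{eqpieces}. Near an end, $W_0=1-|y_j|$ has a simple zero, and we use $\sqrt{W_0}$ as the coordinate on the leg. There $L$ is a disc with coordinate $u$ times $T^{n-1}$, we have $v=\bar u$, and $\xi$ is a smooth function of $|u|^2$. So $g$ is a smooth immersion there as well.

Since $|u|^2=|v|^2=|W_0|$ and $uv=W_0$, formula \eqref{eqomega} gives, away from the ends,
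\begin{equation}\label{eqred}
g^*\omega_1=d|W_0|\wedge d\arg W_0+\sum_id\mu_i\wedge d\theta_i .
\end{equation}
Over a vertex, $W_0$ and $\mu$ are constant. Over an edge $\mu=q+r\xi_e$, the sum equals $dr\wedge d\langle\xi_e,\theta\rangle$, and both $W_0$ and $\langle\xi_e,\theta\rangle$ depend on $r$ alone. So \eqref{eqred} vanishes in both cases.

Finally, $\mu\circ Z_0$ recovers the point of $\beta$. If $\beta$ is smooth, two points of a dual cell which differ by a lattice vector are already identified in $\Lambda$. So $Z_0$ and $g$ are injective.
\end{proof}

\begin{definition}
Apply Lemma \ref{lemM} to $\phi=\phi_0$ and $K=\Phi_1(g(L))$. The \emph{lift} $L^t_\beta$ of $\beta$ is $\Psi_1\circ\Phi_1\circ g:L\to Y^t$. By Proposition \ref{propL}, it is a piecewise Lagrangian closed submanifold for $\omega_0$.
\end{definition}

\begin{remark}
The choices of $W_0$ and $\omega_1$ also settle two points in the arXiv version of \cite{Wang}.
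\begin{itemize}
\item The term $d|W|\wedge d\arg W$ is omitted there from the check of the Lagrangian condition. In general it does not vanish on the pieces, so we cut off the monomials along the whole curve.
\item There the legs are straight in $x$ and must reach the facets of $G_{\mathrm{trop}}$ perpendicularly. Shrinking $\beta$ does not always achieve this. For a non-square rectangle with two opposite corners slightly cut off, the strips perpendicular to the two short sides are disjoint. With $\mu$, no condition on $\lambda$ beyond ampleness is needed.
\end{itemize}
\end{remark}

\subsubsection{Computation of the period}

Fix $j$, and complete $y=y_j$ to coordinates $(y,z')$ on $(\C^*)^n$, with $z'_1,\dots,z'_{n-1}$ monomials in $z$. Then $\eta=d\log y\wedge\eta_j$, where $\eta_j=\pm\bigwedge_id\log z'_i$. Put
\begin{gather*}
B_j=\Big\{z':\ \sum_{k\ne j}|y_k|<\tfrac12\text{ whenever }\tfrac12\le|y|\le2\Big\},\\
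U_j=\{|y+1|<\tfrac12\}\times B_j .
\end{gather*}
For fixed $z'$, each $y_k$ is proportional to a power of $y$ whose exponent does not depend on $t$. So we can take $\varepsilon$ so small, depending only on $\Sigma$, that for every $j$
\begin{equation}\label{eqeps}
\{|y_j+1|\le4p\varepsilon,\ \ |y_k|\le5p\varepsilon\text{ for }k\ne j\}\subset U_j .
\end{equation}
Below, $\log$ denotes the principal branch.

\begin{lemma}\label{lemJ}
For every $(n-1)$-cycle $c$ in $U_j\cap\{W=0\}$,
\[
\int_c\log(-y_j)\,\eta_j=P\int_c\eta_j .
\]
\end{lemma}

\begin{proof}
Fix $z'\in B_j$. We have $|W-1|<1$ on $|y|=\frac12$, and $|W/y-1|<1$ on $|y|=2$. By the argument principle, $W$ has exactly one zero $y_*(z')$ between these circles, and it is simple. The equation $W=0$ gives $|y_*+1|<\frac12$.

The function $W/(y-y_*)$ has no zeros on the annulus and has winding number zero. So it has a holomorphic logarithm, whose means on the two circles agree. Write $y-y_*$ as $-y_*(1-y/y_*)$ on the inner circle and as $y(1-y_*/y)$ on the outer one. This gives Jensen's formula
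\begin{equation}\label{eqJ}
\log(-y_*)=\operatorname*{mean}_{|y|=1/2}\log W-\operatorname*{mean}_{|y|=2}\log(W/y)
\end{equation}
modulo $2\pi\ii$. All three terms have imaginary part in $(-\frac\pi2,\frac\pi2)$, so it holds exactly.

The set $U_j\cap\{W=0\}$ is the graph of the holomorphic function $y_*$ over $B_j$, and both forms in the statement are closed on it. The domain $B_j$ is defined by a convex condition on $\log|z'|$, so it retracts onto a torus $\{|z'_i|=\mathrm{const}\}$. It remains to average \eqref{eqJ} over this torus. The first term on the right gives $P$, since $\sum_k|y_k|<1$ there. The second gives the constant term of the absolutely convergent expansion of
\[
\log\Big(1+y_j^{-1}+\sum_{k\ne j}y_k/y_j\Big).
\]
This is zero: $v_j$ is a vertex of the Newton polytope of $W$, so the exponents $-v_j$ and $v_k-v_j$ lie in an open half-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
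The map $\Phi_\tau\circ g$ is equivariant, so its $z$-component is a map $Z_\tau:\Lambda\to(\C^*)^n$. The form $\Omega$ is closed, and its contraction with the generator of the circle action is $\ii\eta$. Since $\Psi_1$ is homotopic to the identity,
\begin{equation}\label{eq1}
C_t(L^t_\beta)=\int_L(\Phi_1\circ g)^*\Omega=2\pi\ii\int_\Lambda Z_1^*\eta .
\end{equation}

We first integrate $Z_0^*\eta$. By \eqref{eqpieces} and \eqref{eqdet}, a vertex $q$ contributes $(2\pi\ii)^n\vol(\sigma_q)$, and an edge from $e^-$ to $e^+$ contributes
\[
(2\pi\ii)^{n-1}w_e\langle\xi_e,\gamma_e(e^+)-\gamma_e(e^-)\rangle .
\]
The terms $\gamma_e(q)=x(q)$ cancel at each vertex, because $\sum_{e\ni q}w_e\xi_e=0$. At the end of a leg, $\langle v_j,\gamma_e\rangle=\pi\ii-\log a_j$. Hence
\begin{equation}\label{eq2}
\int_\Lambda Z_0^*\eta=(2\pi\ii)^{n-1}\sum_jE_j(\pi\ii-\log a_j)+(2\pi\ii)^n\sum_q\vol(\sigma_q).
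\end{equation}

By Stokes' theorem, $\int_\Lambda(Z_1^*\eta-Z_0^*\eta)$ is the integral of $\eta$ over the trace $[0,1]\times\partial\Lambda$ of the homotopy $Z_\tau$. Let $T_e\subset\partial\Lambda$ be the torus of a leg with direction $v_j$. On $Z_0(T_e)$ we have $y_j=-1$ and $|y_k|<\varepsilon$ for $k\neq j$. By Lemma \ref{lemT} and \eqref{eqeps}, the trace of $T_e$ stays in $U_j$, where $\eta=d(\log(-y_j)\,\eta_j)$. Also $\Phi_1$ preserves the fixed locus $u=v=0$ of the circle, so $Z_1(T_e)\subset\{W=0\}$. Stokes' theorem and Lemma \ref{lemJ} give
\[
\int_{[0,1]\times T_e}\eta=\int_{Z_1(T_e)}\log(-y_j)\,\eta_j=P\int_{Z_1(T_e)}\eta_j=P\int_{Z_0(T_e)}\eta_j=(2\pi\ii)^{n-1}w_eP,
\]
where the last step is \eqref{eqdet}. Add these terms to \eqref{eq2} and substitute in \eqref{eq1}. The result is the right side of \eqref{eqZ}.
\end{proof}

\section{Passage to the Gross--Siebert Model}\label{sec4}

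The Gross--Siebert model \cite{GS} is $Y^{\check t}_\GS=\{\check u\check v=W_\GS(\check z)\}$, with
\[
W_\GS=1+h(\check t)+\sum_{i=1}^n\check z_i+\sum_{s=1}^{p-n}\check t_s\check z^{v_{n+s}} .
\]
The power series $h$ has $h(0)=0$. It is determined order by order by requiring the constant term in $\check z$ of $\log W_\GS$ to vanish. The volume form and the symplectic form are given by the formulas of Section \ref{sec2} in the variables $\check u,\check v,\check z$.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lemP}, the mirror map is $\check t_s=t_s\exp(l^{(s)}_0P)$. It has real coefficients and is invertible near the origin, and $t_s/\check t_s\to1$ there. So the parameters $t_s$ corresponding to $\check t_s=t^{\lambda_{n+s}}$ satisfy the assumption of Section \ref{sec33}. We have
\[
e^{-P}W(e^P\check z)=e^{-P}+\sum_i\check z_i+\sum_s\check t_s\check z^{v_{n+s}},
\]
and the logarithm of the left side has constant term $-P+P=0$. Hence $h=e^{-P}-1$, which converges, and
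\[
\Theta(\check u,\check v,\check z)=(e^{P/2}\check u,\ e^{P/2}\check v,\ e^P\check z)
\]
is a biholomorphism $Y^{\check t}_\GS\to Y^t$ preserving the volume forms.

Let $\check\phi_0$ be the standard potential on $Y^{\check t}_\GS$. Lemma \ref{lemM} applies to $\phi=\check\phi_0\circ\Theta^{-1}$ and $K=\Phi_1(g(L))$, and gives embeddings $\check\Psi_\tau$. Then $L^{\check t}_\beta=\Theta^{-1}\circ\check\Psi_1\circ\Phi_1\circ g$ is piecewise Lagrangian. Its image under $\Theta$ is homotopic to $L^t_\beta$, so its period is \eqref{eqA}.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lemT} and \ref{lemM}}\label{app}

\begin{proof}[Proof of Lemma \ref{lemT}]
Put $F=uv-W_\tau$, and give $\C^2\times(\C^*)^n$ the Hermitian metric $(\cdot,\cdot)$ induced from $\C^{p+2}$, linear in the first variable. Define vector fields $A,B$ by $\partial F=(\cdot,A)$ and $\bar\partial F=(B,\cdot)$. By the choice of $\chi$,
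\[
|\partial_\tau F|\le p\varepsilon,\qquad|B|\le p\varepsilon\le\tfrac14 .
\]

We claim that $|A|\ge\frac12$ on $Y_\tau$. If $|W_\tau|\ge\frac12$, then $|A|^2\ge|u|^2+|v|^2\ge2|W_\tau|\ge1$. Otherwise the largest monomial $y_j$ has $|y_j|>1/(2p)$. Then $\chi=1$ near $|y_j|$, and $|y_j|\ge R/(2p)$. By Lemma \ref{lemC}, some maximal cone contains all $v_k$ with $|y_k|>\delta R$, and for small $t$ these include $v_j$. Let $m$ pair to $1$ with $v_j$ and to $0$ with the other generators of this cone. The vector
\[
y_j^{-1}\sum_k\langle v_k,m\rangle\,y_k\,\partial_{y_k}=\partial_{y_j}+O(\delta)
\]
is tangent to $(\C^*)^n$, and $\partial F$ takes the value $-1+O(\delta)$ on it. This proves the claim for small $t$.

For $c\in\C$ put $S_c=cA-\bar cB$. Expanding the products gives
\[
dF(S_c)=c\,(|A|^2-|B|^2),\qquad\operatorname{Im}(\cdot,S_c)=\operatorname{Im}(\bar c\,dF).
\]
The first identity shows that $Y_\tau$ is smooth. The second shows that $S_c$ is $\omega_1$-orthogonal to $TY_\tau$. Take $c=-\partial_\tau F/(|A|^2-|B|^2)$. Then $\partial_\tau+S_c$ is tangent to the total space $\bigcup_\tau\{\tau\}\times Y_\tau$, is $S^1$-invariant, and lies in the kernel of the pullback of $\omega_1$. Moreover
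\[
|S_c|\le\frac{|\partial_\tau F|}{|A|-|B|}\le4p\varepsilon .
\]
The total space is closed in $[0,1]\times\C^{p+2}$, so the flow exists over all of $[0,1]$ in both directions. By Cartan's formula it preserves $\omega_1$. This flow is $\Phi_\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemM}]
Choose a smooth strictly subharmonic function $\nu$ on $\C$ which equals $|\zeta|^2$ on a large disc and is $O(\log|\zeta|)$ at infinity. In the variable $r=\log|\zeta|$, this means continuing $e^{2r}$ with positive second derivative and bounded slope. Then
\[
\phi'=\nu(u)+\nu(v)+\sum_j\nu(y_j)
\]
is strictly plurisubharmonic, and it is a potential for $\omega_1$ near $K$ if the disc is large enough. It grows at most linearly in $(u,v,x)$, while $\phi$ grows at least quadratically. So $H=\phi-\phi'$ has compact sublevel sets on $Y^t$.

Let $J$ be the complex structure and write $d^cH=-\frac12dH\circ J$, so that $dd^c=\ii\partial\bar\partial$. The forms $\varpi_\tau=dd^c(\phi'+\tau H)$ are K\"ahler for $\tau\in[0,1]$. Define a vector field $S_\tau$ by $\varpi_\tau(S_\tau,\cdot)=-d^cH$. Then
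\[
dH(S_\tau)=-2\varpi_\tau(S_\tau,JS_\tau)\le0 .
\]
Every forward trajectory thus stays in a compact set, and the flow $\Psi_\tau$ exists up to $\tau=1$. By Cartan's formula, $\Psi_\tau^*\varpi_\tau$ does not depend on $\tau$. Hence $\Psi_1^*(\ii\partial\bar\partial\phi)=\varpi_0$, which equals $\omega_1$ near $K$.
\end{proof}

\begin{thebibliography}{FLYZ25}

\bibitem[Abo06]{Abo} M. Abouzaid, \emph{Homogeneous coordinate rings and mirror symmetry for toric varieties}, Geom. Topol. 10 (2006).

\bibitem[AGIS18]{AGIS} M. Abouzaid, S. Ganatra, H. Iritani and N. Sheridan, \emph{The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, arXiv:1809.02177.

\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[CPU16]{CPU} K. Chan, D. Pomerleano and K. Ueda, \emph{Lagrangian sections on mirrors of toric Calabi--Yau 3-folds}, arXiv:1602.07075.

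\bibitem[EG91]{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991.

\bibitem[FLYZ25]{FLYZ} B. Fang, C.-C. M. Liu, S. Yu and Z. Zong, \emph{Remodeling conjecture with descendants}, arXiv:2504.15696.

\bibitem[FSZ26]{FSZ} B. Fang, Y. Sun and P. Zhou, \emph{Homological mirror symmetry for conic bundle}, arXiv:2605.16040.

\bibitem[GS14]{GS} M. Gross and B. Siebert, \emph{Local mirror symmetry in the tropics}, Proceedings of the ICM, Seoul, 2014.

\bibitem[Han24]{Han} Z. Han, \emph{Central charges in local mirror symmetry via hypergeometric duality}, arXiv:2404.16258.

\bibitem[Hanl19]{Hanlon} A. Hanlon, \emph{Monodromy of monomially admissible Fukaya--Seidel categories mirror to toric varieties}, Adv. Math. 350 (2019).

\bibitem[Hos06]{Hos} S. Hosono, \emph{Central charges, symplectic forms, and hypergeometric series in local mirror symmetry}, Mirror Symmetry V, AMS/IP Stud. Adv. Math. 38, 2006, 405--439.

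\bibitem[Iri09]{Iri09} H. Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009), 1016--1079.

\bibitem[Iri23]{Iri23} H. Iritani, \emph{Mirror symmetric Gamma conjecture for Fano and Calabi--Yau manifolds}, arXiv:2307.15940.

\bibitem[Mat18]{Mat} D. Matessi, \emph{Lagrangian pairs of pants}, arXiv:1802.02993.

\bibitem[Mik04]{Mik04} G. Mikhalkin, \emph{Decomposition into pairs-of-pants for complex algebraic hypersurfaces}, Topology 43 (2004).

\bibitem[Mik19]{Mik19} G. Mikhalkin, \emph{Examples of tropical-to-Lagrangian correspondence}, Eur. J. Math. 5 (2019).

\bibitem[MS15]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[RS19]{RS} H. Ruddat and B. Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, arXiv:1907.03794.

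\bibitem[Wan20]{Wang} J. Wang, \emph{The Gamma conjecture for tropical curves in local mirror symmetry}, arXiv:2011.01729. A journal version appeared in 2025; all references here are to the arXiv version.

\bibitem[Yam26]{Yam} Y. Yamamoto, \emph{Lifts of cycles in tropical hypersurfaces and the Gamma conjecture}, arXiv:2602.08666.

\bibitem[Zho18]{Zhou} P. Zhou, \emph{Lagrangian skeleta of hypersurfaces in $(\C^*)^n$}, arXiv:1803.00320.

\end{thebibliography}

\end{document}
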